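# Exponentially many positive solutions to nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study
$$(-\Delta)^s u+V(x)u-u^p=0,\qquad u>0,\qquad u\in H^{2s}(\mathbb R^N),$$
with $N\ge2$, $0<s\le1$, $p$ subcritical and $V(x)=1+a|x|^{-m}+\cdots$ at infinity, where $a>0$. No symmetry or smallness is assumed. Solutions are counted up to isometries of $\mathbb R^N$. For $s=1$ and every $m>0$, the number of solutions with energy at most $E$ is at least $e^{cE}$. For $0<s<1$ and every $m\in(0,N+2s)$ it is at least $\exp(E^c)$. The remainder in the expansion of $V$ is required to have one controlled derivative, or to decay one power faster.

## 1. Introduction and main results

Standing waves of the classical or fractional nonlinear Schrödinger equation lead to the problem
$$(-\Delta)^s u+V(x)u-u^p=0,\qquad u>0,\qquad u\in H^{2s}(\mathbb R^N).\tag{1.1}$$
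Throughout, $N\ge2$, $0<s\le1$ and $1<p<\frac{N+2s}{N-2s}$, with any $p>1$ allowed if $N=2s$. The energy is
$$J(u)=\frac12\int\big(|(-\Delta)^{s/2}u|^2+Vu^2\big)-\frac1{p+1}\int u_+^{p+1}.$$

For $s=1$ and radial $V=1+a|x|^{-m}+O(|x|^{-m-\sigma})$ with $m>1$, Wei and Yan [WY] found infinitely many solutions by placing $k$ spikes on a large regular polygon. They conjectured that the symmetry of $V$ is not needed. Wang and Zhao [WZ] carried out the construction for $0<s<1$ and $m$ in a subinterval of $(0,N+2s)$; see also [LPY]. They conjectured that the result holds without symmetry for all $m\in(0,N+2s)$.

Without symmetry, infinitely many solutions have been obtained for small potentials [CPS, AW], in the plane [DWY, DS, AWY], and for potentials exponentially close to radial ones [MP]. Del Pino, Wei and Yao [DWY] assume $s=1$, $N=2$, $m\min\{1,\frac{p-1}2\}>2$ and $\sigma>2$. He, Liu, Wang and Wu [HLWW] recently extended their theorem to $N\ge3$ under the same conditions. Further families for radial potentials appear in [DM, GMPY].

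These works produce a few families, each indexed by one or two integers. They leave open the question of *how large the solution set of one fixed equation is*. In a periodic medium, spikes can be distributed among the wells in many patterns [CR], but a potential like $1+a|x|^{-m}$ has no wells near infinity. We show that for $s=1$ the solution set is nevertheless exponentially large.

**Assumption $\mathcal V$.** $V$ is continuous and bounded, and $\inf V>0$. If $s<1$, it is also globally Lipschitz. There are $a,m,\sigma>0$, with $m<N+2s$ if $s<1$, such that for large $|x|$
$$V=1+\frac a{|x|^m}+V_1+V_2,\qquad V_1\in C^1,\qquad |V_1|+|x||\nabla V_1|+|x||V_2|\le \frac C{|x|^{m+\sigma}}.\tag{1.2}$$

Any other positive limit of $V$ reduces to $1$ by scaling. Call two solutions *congruent* if they differ by an isometry of $\mathbb R^N$. Let $\mathcal N(E)$ be the number of congruence classes of solutions of (1.1) with $J(u)\le E$.

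**Theorem 1.1.** *Under Assumption $\mathcal V$ there is $c>0$ such that, for all large $E$,*
$$\mathcal N(E)\ge e^{cE}\quad\text{if } s=1,\qquad\qquad \mathcal N(E)\ge \exp(E^{c})\quad\text{if } 0<s<1 .$$

**Remark 1.1.** To our knowledge, no superpolynomial lower bound was available for a fixed potential of this type, even a radial one. For $s=1$, Assumption $\mathcal V$ includes the potentials of [DWY] and of the scalar theorem in [HLWW], and it places no restriction on $m$ or $p$.

**Remark 1.2.** The theorem gives the conclusions of the conjectures of [WY] and [WZ] for all the conjectured exponents, provided the remainder satisfies (1.2). It does not cover a remainder that is only known to be $O(|x|^{-m-\sigma})$ with $\sigma\le1$, or $o(|x|^{-m})$.

For $s<1$ we fall short of an exponential bound, although we expect one.

**Conjecture 1.1.** *Under Assumption $\mathcal V$, $\mathcal N(E)\ge e^{cE}$ also for $0<s<1$.*

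We now describe the idea. Let $w$ be the radial ground state of $(-\Delta)^sw+w=w^p$, and let $A=(\frac12-\frac1{p+1})\int w^{p+1}$. Copies of $w$ attract each other, while the potential pushes them outward. A ring of spikes is therefore a closed chain under tension.

When $s=1$, an extra spike, which we call a *satellite*, can hang on the outside of a single spike of the ring. We cut the ring into blocks of fixed length and attach one satellite to each block, at either of two sites. The choice is invisible on the scale of the ring, and every sequence of choices gives a solution. When $s<1$, a satellite would sit too far away to single out one spike. In that case we use an arbitrary subfamily of a large family of concentric rings.

Theorem 1.1 follows from this more precise statement.

**Theorem 1.2.** *Suppose Assumption $\mathcal V$ holds.*

*(i) Let $s=1$ and $L=\lfloor 1/m\rfloor+3$. For every large $k$, problem (1.1) has at least $2^{\lfloor k/(L+1)\rfloor}/(2k)$ pairwise non-congruent solutions with $k$ spikes.*

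*(ii) Let $s<1$. There is $\gamma\in(0,1)$ such that, for every large $n_0$, problem (1.1) has at least $2^{\lfloor n_0^{\gamma/2}\rfloor}-1$ pairwise non-congruent solutions, each with $k\le 2n_0^{1+\gamma/2}$ spikes.*

*In both cases $u=\sum_{i=1}^k w(\cdot-q_i)+\varphi$, where $\min_{i\ne j}|q_i-q_j|\to\infty$, $\|\varphi\|_\infty\to0$ and $J(u)=k(A+o(1))$.*

The main difficulty is that the force exerted by $V$ on one spike is much smaller than the tension of the ring. For small $m$ it is also smaller than the usual error terms of the reduction. We therefore decompose the exact reduced gradient into external forces and pair forces that obey action and reaction. Each of these is then needed only up to a small *relative* error. The critical point is found by a topological argument, so the errors are never differentiated.

Several ingredients come from earlier work. The polygon and the use of the number of spikes as a parameter are from [WY]. The linearized operator of the polygon and the variational treatment of rotations are from [DWY], and for $N\ge3$ from [HLWW]. Balanced networks of spikes were developed in [M, AMPW]. The fractional reduction follows [DDW, WZ], and Lemma 2.2 is a form of Ważewski's retract principle [Wa].

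Section 2 contains preliminaries and Section 3 the ansatz. Section 4 is the linear theory. Section 5 carries out the reduction and proves the theorems. The forces are expanded in Section 6.

**Notations.** Constants $c,C>0$ are independent of the large parameter $R$, of $k$ and of the configuration. We write $\alpha=N+2s$, which is used only when $s<1$; note that $\alpha>2$. We put $b=\frac{am}2\int w^2$.

## 2. Preliminaries

We use the following facts from [K] for $s=1$ and from [FLS] for $s<1$. The function $w\in H^{2s+1}\cap C^\infty$ is positive, radial and strictly decreasing. It satisfies $w\le Ce^{-|x|}$ if $s=1$, and $w\le C(1+|x|)^{-\alpha}$ if $s<1$. The kernel of $(-\Delta)^s+1-pw^{p-1}$ in $H^{2s}$ is spanned by $\partial_1w,\dots,\partial_Nw$.

Let $G$ be the kernel of $((-\Delta)^s+1)^{-1}$. For $s=1$ it is a Bessel kernel, and we set
$$\psi(t)=-\lambda^2G'(t),\qquad \lambda=\int w^pe^{x_1},\qquad \varsigma=1.$$
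As $t\to\infty$,
$$\psi(t)=(c+o(1))\,t^{-\frac{N-1}2}e^{-t},\qquad \psi'/\psi\to-1,\qquad \psi''=O(\psi).\tag{2.1}$$

For $s<1$, Kato's formula
$$\frac1{|\xi|^{2s}+1}=\frac{\sin\pi s}\pi\int_0^\infty\frac{t^s}{1+2t^s\cos\pi s+t^{2s}}\,\frac{dt}{|\xi|^2+t}$$
writes $G$ as a mixture of Bessel kernels, with a density proportional to $t^s+O(t^{2s})$. Hence $G$ is positive and radially decreasing, $\int|x||\nabla G|=N\int G=N$, and scaling gives
$$G(t)\le Ct^{-\alpha},\qquad G'(t)=-c_1t^{-\alpha-1}\big(1+O(t^{-2s})\big)\qquad(t\ge1)\tag{2.2}$$
with $c_1>0$. In this case we set
$$\psi(t)=c_0t^{-\alpha-1},\qquad c_0=c_1\Big(\int w^p\Big)^2,\qquad \varsigma=\sum_{l\ge1}l^{-\alpha}<2.$$

Given a large $R$ and a small $\tau\in(0,\frac18]$, define the following quantities.

| | $D$ | $r$ | $\omega(x)$ | $\omega_0(x)$ |
|---|---|---|---|---|
| $s=1$ | $\frac m2\log R$ | $D/8$ | $e^{-(1-\tau)\lvert x\rvert}$ | $(R^2+\lvert x\rvert^2)^{-(N+m+3)/2}$ |
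| $s<1$ | $\frac12(\varsigma c_0R^m/b)^{1/\alpha}$ | $\sqrt D$ | $(1+\lvert x\rvert)^{-\alpha}$ | $(D+\lvert x\rvert)^{-\alpha}$ |

A configuration $q=(q_1,\dots,q_k)$ is *admissible* if
$$k\le(R/D)^2,\qquad R/2<|q_i|<2R,\qquad |q_i-q_j|>D\quad(i\neq j).$$
For such $q$ we write $w_i=w(\cdot-q_i)$, $\omega_i=\omega(\cdot-q_i)$, $B_i=B_r(q_i)$, and
$$W=\sum_{i=1}^kw_i,\qquad \rho=\sum_{i=0}^k\omega_i,\qquad \|f\|_*=\sup\frac{|f|}\rho .$$
Let $X$ be the space of continuous functions with $\|f\|_*<\infty$. It lies in $L^2$ and, as a set, does not depend on $q$. Let $\mathcal R=((-\Delta)^s+V)^{-1}$.

Fix $\widetilde V\in C^1(\mathbb R^N)$ equal to $1+a|x|^{-m}+V_1$ for large $|x|$. Finally put $\kappa=R^{-\delta_0}$, where $\delta_0>0$ is small and depends only on $N,s,p,m,\sigma$. It is important that $\delta_0$ does not depend on $\tau$, although the constants $C$ may.

**Lemma 2.1.** *For large $R$ and admissible $q$:*

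*(a) $W\le C\rho$ and $\rho\le C$ everywhere, and $\rho\le C\omega_i$ on $B_{D/4}(q_i)$.*

*(b) $W-w_i\le C\kappa\rho$ on $B_i$, and $\rho^{p-1}\le C\kappa$ outside $\bigcup B_i$. Also $\int_{|x|>r}\omega\le C\kappa$.*

*(c) $(|V-1|+|\widetilde V-1|)W\le C\kappa\rho$.*

*(d) $\|\mathcal Rf\|_*\le C\|f\|_*$.*

*Proof.* Let $s=1$. Since the centers are separated, the sum of $\omega_j(x)$ over the centers at distance at least $t$ from $x$ is at most $Ce^{-t/2}$. Taking $t=0$, $3D/4$ and $r$ gives (a) and (b). Taking $t=R/4$ gives $\sum_{i\ge1}\omega_i\le Ce^{-R/8}\le\kappa\omega_0$ on $B_{R/4}(0)$. Outside this ball $V-1$ and $\widetilde V-1$ are $O(R^{-m})$, so (c) follows.

For (d), note that $-\Delta\omega_i\ge-(1-\tau)^2\omega_i$ for $i\ge1$, and $|\Delta\omega_0|\le CR^{-2}\omega_0$. Treating $B_{R/4}(0)$ and its complement separately, we get $(-\Delta+V)\rho\ge c\rho$. The maximum principle gives (d).

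Let $s<1$. The sum of $\omega_j(x)$ over all centers except the nearest is at most $CD^{-\alpha}$, and $\omega_0\le D^{-\alpha}$. This gives (a) and (b). On $B_D(0)$ we have $W\le CkR^{-\alpha}\le C(D/R)^{\alpha-2}\omega_0$. Outside $B_D(0)$, both $V-1$ and $\widetilde V-1$ are $O(D^{-m})$. This gives (c). Finally $|\mathcal Rf|\le((-\Delta)^s+\inf V)^{-1}|f|$. The kernel of the last operator is a rescaling of $G$, and by (2.2) its convolution with each $\omega_i$ is at most $C\omega_i$. ∎

**Lemma 2.2.** *Let $\mathcal M$ be a compact manifold without boundary. Let $B_\pm$ be the closed unit balls of finite-dimensional normed spaces $X_\pm\neq\{0\}$, and let $f$ be $C^1$ near $\mathcal B=\mathcal M\times B_+\times B_-$. Suppose that $Y=(Y_+,Y_-):\mathcal B\to X_+\times X_-$ is continuous and satisfies:*

*(i) $df(0,Y)\le0$, with equality only where the derivative of $f$ along $X_+\times X_-$ vanishes;*

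*(ii) at every point with $|x_\pm|=1$, we have $\pm\ell(Y_\pm)<0$ for each linear functional $\ell$ on $X_\pm$ with $|\ell|=\ell(x_\pm)=1$.*

*Then $f$ has a critical point in $\mathcal B$.*

*Proof.* Suppose not. Then the field $(-\nabla_{\mathcal M}f,Y)$ strictly decreases $f$ on $\mathcal B$. By compactness we can replace it by a smooth field that keeps this property and (ii). Every orbit of the new field leaves $\mathcal B$ in finite time.

By (ii), an orbit can leave only at a point with $|x_-|=1$, and it leaves as soon as it reaches such a point. So the exit point depends continuously on the starting point. Fix $U\in\mathcal M$, and send $x_-\in B_-$ to the $X_-$-component of the exit point of $(U,0,x_-)$. This is a retraction of $B_-$ onto its boundary, which contradicts Brouwer's theorem. ∎

If the norm of $X_\pm$ is the maximum of the norms of several components, it is enough to check (ii) for each component.

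## 3. Ansatz

**Rings.** For a large integer $n$ and $j\in\mathbb Z/n\mathbb Z$, put $h=2\sin\frac\pi n$ and
$$\mathbf n_j=\Big(\cos\frac{2\pi j}n,\sin\frac{2\pi j}n,\mathbf 0\Big),\qquad \mathbf t_j=\Big(-\sin\frac{2\pi j}n,\cos\frac{2\pi j}n,\mathbf 0\Big).$$
For $n$-periodic sequences we write $f'_j=(f_{j+1}-f_j)/h$ and $\langle f,\tilde f\rangle=h\sum_j f_j\cdot\tilde f_j$, and $\bar f$ denotes the mean of $f$. The norms $\|f\|_1,\|f\|_2$ use the weight $h$. We also put
$$\|f\|_{1,1}=\|f\|_1+\|f'\|_1,\qquad \|f\|_{1,\infty}=\|f\|_\infty+\|f'\|_\infty .$$

Given $\bar\mu\in[1,2]$, let $R_n$ be the large solution of the balancing condition
$$hT=\bar\mu g,\qquad\text{where}\quad d=R_nh,\quad T=\varsigma\psi(d),\quad g=bR_n^{-m-1}.\tag{3.1}$$
Here $d$ is the spacing, $T$ the tension and $g$ the outward force on one spike. Put $\Lambda=-d\psi'(d)/\psi(d)$.

- If $s=1$, then (2.1) gives $R_n\sim\frac m{2\pi}n\log n$ and $\Lambda\sim d\sim m\log R_n$.
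- If $s<1$, we take $\bar\mu=1$. Then $d^\alpha=\varsigma c_0R_n^m/b$, $R_n=c\,h^{-\alpha/(\alpha-m)}$ and $\Lambda=\alpha+1$.

In both cases $\Lambda\ge m+1+c$.

A *ring* consists of the points
$$x_j=R_nU(\mathbf n_j+v_j),\qquad U\in SO(N),\qquad v_j=\nu_j\mathbf n_j+\xi_j\mathbf t_j+\zeta_j,\qquad \zeta_j\in\{0\}\times\mathbb R^{N-2}.$$
We require that $\bar\xi=0$ and that $\zeta$ has no Fourier modes $\pm1$. This says that $v$ is orthogonal to the infinitesimal rotations of the polygon. Put
$$\eta=\xi'+\nu,\qquad \nu^0=\nu-\bar\nu,\qquad \zeta^0=\zeta-\bar\zeta,\qquad \vartheta=\eta-\nu^0/\Lambda .$$
Then $\bar\nu=\bar\vartheta$ and $\xi'=\vartheta+\nu^0/\Lambda-\nu$. Hence
$$v_+=(\nu^0,\zeta^0),\qquad v_-=(\vartheta,\bar\zeta)$$
are linear coordinates for $v$, in which $\vartheta\in\mathbb R^n$ is unconstrained. Moreover
$$\|v\|_{1,\infty}\le C\big(\|v_+\|_{1,\infty}+\|v_-\|_\infty\big),\qquad \|v\|_{1,1}\le C\big(\|v_+\|_{1,1}+\|v_-\|_1\big).\tag{3.2}$$
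We impose
$$\|v_+\|_{1,\infty}\le\varepsilon,\qquad \|v_-\|_\infty\le\varepsilon,\qquad \varepsilon=R^{-\delta/2},\tag{3.3}$$
where $\delta>0$ is fixed in Section 5. Two spikes of a ring at cyclic index distance $l$ are then at least $ld/2$ apart. For bounded $l$ they are $(l+o(1))d$ apart.

**The case $s=1$.** Given $k$, let $n'=\lfloor k/(L+1)\rfloor$, $n=k-n'$, $\bar\mu=k/n$ and $R=R_n$. A *pattern* is a set $S\subset\mathbb Z/n\mathbb Z$ that consists of exactly one of $Li$ and $Li+1$ for each $0\le i<n'$. There are $2^{n'}$ patterns. Distinct elements of $S$ are at cyclic distance at least $L-1>1+\frac1m$. Put $\mu_j=1+\mathbf 1_S(j)$. Then
$$\Big|\sum_{j\in I}(\mu_j-\bar\mu)\Big|\le C\quad\text{for every arc } I.\tag{3.4}$$

Define $d_1$ by $\psi(d_1)=g$, so that $d_1\sim(m+1)\log R\sim(1+\frac1m)d$. The configuration consists of one ring and the satellites
$$y_j=x_j+Uz_j,\qquad z_j=(d_1+z_j^-)\mathbf n_j+z_j^+,\qquad z_j^+\perp\mathbf n_j,\quad |z_j^\pm|\le1,\qquad j\in S.$$

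Consider two centers whose indices are at cyclic distance $l\ge1$. For bounded $l$, their distance is $(l+o(1))d$ if they are of the same kind, and $\big(\sqrt{l^2+(1+1/m)^2}+o(1)\big)d$ otherwise. For every $l$ it is at least $ld/2-3d_1$. So there is $c_*>0$, depending only on $m$, such that
$$\text{distance}\ \ge\ \begin{cases}d+c_*ld&\text{unless they are consecutive spikes of the ring,}\\ d_1+c_*ld&\text{if one of them is a satellite.}\end{cases}\tag{3.5}$$

**The case $s<1$.** Given $n_0$, let $R=R_{n_0}$, and let
$$0<\gamma\le\min\Big\{\frac s{1+\alpha},\frac\delta4\Big\}.$$
A *pattern* is a nonempty subset $S$ of
$$\big\{n_0+i\lfloor n_0^{1-\gamma}\rfloor:\ 1\le i\le n_0^{\gamma/2}\big\}.$$
The configuration consists of one ring of $n$ spikes for each $n\in S$, each with its own $U$ and $v$. Thus $k\le2n_0^{1+\gamma/2}$, $R_n\sim R$, $d\sim2D$, and $R/D$ is comparable to $n_0$. Different radii differ by at least $cRn_0^{-\gamma}$, which is much larger than $\varepsilon R$. Hence
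$$\text{different rings are at distance at least } cRn_0^{-\gamma}.\tag{3.6}$$

In both cases the configurations are admissible. For a fixed pattern, their parameters fill a set $\mathcal B=\mathcal M\times B_+\times B_-$ as in Lemma 2.2. Here $\mathcal M$ is a product of copies of $SO(N)$, and $B_\pm$ collects the variables $v_\pm/\varepsilon$ and $z_j^\pm$, with the maximum of their norms.

**The projected problem.** Let $\chi\ge0$ be a nonzero smooth radial function supported in the unit ball. Put $Z=\chi\nabla w$ and $Z_i=Z(\cdot-q_i)$. For admissible $q$ we look for $u\in X$ and $c_i\in\mathbb R^N$ with
$$(-\Delta)^su+Vu-u_+^p=\sum_ic_i\cdot Z_i,\qquad \int uZ_i=0\quad(1\le i\le k).\tag{3.7}$$
For $u=W+\varphi$ and $\mathcal L=(-\Delta)^s+V-pW^{p-1}$, this reads
$$\mathcal L\varphi=\mathcal E+\mathsf N(\varphi)+\sum_i c_i\cdot Z_i,\qquad \int\varphi Z_i=-\int WZ_i,$$
where
$$\mathcal E=W^p-\sum_iw_i^p-(V-1)W,\qquad \mathsf N(\varphi)=(W+\varphi)_+^p-W^p-pW^{p-1}\varphi .$$

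**Lemma 3.1.** $\|\mathcal E\|_*+\max_i|\int WZ_i|\le C\kappa$.

*Proof.* The quantity $W^p-\sum w_j^p$ is nonnegative. It is at most $C(W-w_i)$ on $B_i$, and at most $C\rho^p$ elsewhere. Also $\int w_iZ_i=0$ by oddness. Now apply Lemma 2.1. ∎

## 4. Linearized theory

**Proposition 4.1.** *Let $R$ be large and $q$ admissible. For $f\in X$ and $e_i\in\mathbb R^N$, the problem*
$$\mathcal L\varphi=f+\sum_ic_i\cdot Z_i,\qquad \int\varphi Z_i=e_i$$
*has a unique solution with $\varphi\in X$. It satisfies*
$$\|\varphi\|_*+\max|c_i|\le C\big(\|f\|_*+\max|e_i|\big).$$

*Proof.* We have $\varphi=\mathcal R(pW^{p-1}\varphi+f+\sum c_i\cdot Z_i)$. For a large fixed $r_0$, the function $W^{p-1}$ is as small as we wish outside $\bigcup B_{r_0}(q_i)$. So Lemma 2.1(d) gives
$$\|\varphi\|_*\le C\Big(\|f\|_*+\max_i|c_i|+\max_i\|\varphi\|_{L^\infty(B_{r_0}(q_i))}\Big).\tag{4.1}$$

Suppose the estimate fails along a sequence $R\to\infty$. Normalize so that $\|\varphi\|_*+\max|c_i|=1$ and $\|f\|_*+\max|e_i|\to0$. By (4.1), there is an index $i$ for which $|c_i|+\|\varphi\|_{L^\infty(B_{r_0}(q_i))}$ stays bounded away from zero.

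The functions $\varphi(\cdot+q_i)$ are convolutions of $G$ with uniformly bounded functions, so they are equicontinuous. Along a subsequence, $\varphi(\cdot+q_i)\to\varphi_0$ locally uniformly and $c_i\to c^*$, with $(\varphi_0,c^*)\ne0$. Moreover $|\varphi_0|\le\omega$, so $\varphi_0\in H^{2s}$, and
$$\big((-\Delta)^s+1-pw^{p-1}\big)\varphi_0=c^*\cdot Z,\qquad \int\varphi_0Z=0.$$
The matrix $\int Z\otimes\nabla w$ is a positive multiple of the identity. Testing with $\nabla w$ gives $c^*=0$. Nondegeneracy then gives $\varphi_0=0$, a contradiction.

For existence, put $\varphi=\mathcal R\phi$. The map $\phi\mapsto W^{p-1}\mathcal R\phi$ is compact on $X$, by equicontinuity and because $W\to0$ at infinity. So the system for $(\phi,(c_i))$ is a compact perturbation of the identity. It is injective by the estimate, hence invertible. ∎

We also need the linearized theory of a ring. Let $(M_lf)_j=\frac1l(f_j+\dots+f_{j+l-1})$. If $s=1$, put $p_1=1$ and $p_l=0$ for $l>1$. If $s<1$, let $p_l$ be proportional to $l^{-\alpha}$ for $1\le l<n/2$, with $\sum p_l=1$. Define
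$$K=\sum_lp_lM_l^*M_l .$$
This is a symmetric averaging convolution. Since $p_1\ge1/\varsigma>\frac12$, we have $K\ge\frac12$ as a quadratic form, and $K^{-1}$ is uniformly bounded on $\ell^\infty$ by a Neumann series. Since $\sum lp_l\le C$,
$$\|Kf-f\|\le Ch\|f'\|\qquad\text{for the norms }\|\cdot\|_1\text{ and }\|\cdot\|_\infty .\tag{4.2}$$
Define
$$Q_+(v_+,\tilde v_+)=\langle K(\nu^0)',(\tilde\nu^0)'\rangle+\Big(m-1+\frac1\Lambda\Big)\langle\nu^0,\tilde\nu^0\rangle+\langle K(\zeta^0)',(\tilde\zeta^0)'\rangle-\langle\zeta^0,\tilde\zeta^0\rangle,$$
$$Q_-(v_-,\tilde v_-)=\langle\Lambda K\vartheta-(m+1)\bar\vartheta,\tilde\vartheta\rangle+\langle\bar\zeta,\bar{\tilde\zeta}\rangle .$$

**Lemma 4.2.** *The symmetric forms $Q_\pm$ are positive definite. Moreover:*

*(a) If $|Q_+(v_+,\tilde v_+)|\le\|\tilde v_+\|_{1,1}$ for all $\tilde v_+$, then $\|v_+\|_{1,\infty}\le C$.*

*(b) If $|Q_-(v_-,\tilde v_-)|\le\|\tilde v_-\|_1$ for all $\tilde v_-$, then $\|v_-\|_\infty\le C$.*

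*Proof.* The operator $\vartheta\mapsto\Lambda K\vartheta-(m+1)\bar\vartheta$ equals $\Lambda-m-1\ge c$ on constants and $\Lambda K$ on sequences of mean zero. So it is positive, and its inverse is uniformly bounded on $\ell^\infty$. This proves the assertions about $Q_-$.

On the Fourier mode $l$, with $|l|\le n/2$, we have $\|f'\|_2^2=\lambda_l\|f\|_2^2$, where $\lambda_l=\sin^2\frac{\pi l}n/\sin^2\frac\pi n$. Here $\lambda_{\pm1}=1$, and $\lambda_l\ge3$ for $|l|\ge2$. On the modes $\pm1$, which occur only in $\nu^0$, the operator $K$ is $1+O(h)$. Since $m>0$ and $K\ge\frac12$, we get
$$Q_+(v_+,v_+)\ge c\|v_+'\|_2^2 .$$
Under the hypothesis of (a), this gives $\|v_+'\|_2\le C$, and hence $\|v_+\|_\infty\le C$.

Now fix $j$, and let $\phi$ be the sequence of mean zero with $\phi'=h^{-1}(\mathbf 1_{\{j\}}-\frac1n)$. Then $\|\phi\|_{1,1}\le C$, and the same bound holds after removing the modes $\pm1$. Test $\nu^0$ with $\phi$, and each component of $\zeta^0$ with $\phi$ minus those modes. This gives $|(Kv_+')_j|\le C$. Since $K^{-1}$ is bounded, (a) follows. ∎

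## 5. The variational reduction and the proof of Theorem 1.2

**Proposition 5.1.** *For large $R$ and admissible $q$, problem (3.7) has a solution $u=u_q$ with*
$$\|u-W\|_*+\max|c_i|\le C\kappa .$$
*The function $F(q)=J(u_q)$ is $C^1$, and*
$$\nabla_{q_i}F=\int u\,\nabla(c_i\cdot Z_i).\tag{5.1}$$
*If $\nabla F(q)=0$, then $u_q$ solves (1.1) and $J(u_q)=k(A+O(\kappa))$.*

*Proof.* For bounded $\varphi_1,\varphi_2$ we have
$$|\mathsf N(\varphi_1)-\mathsf N(\varphi_2)|\le C\big(\|\varphi_1\|_\infty+\|\varphi_2\|_\infty\big)^{\min\{1,p-1\}}|\varphi_1-\varphi_2| .$$
By Lemma 3.1, Proposition 4.1 and the contraction principle, a solution with the stated bound exists. It is unique among $u\in X$ for which $\|u-W\|_\infty$ is below a small fixed constant.

Write $u=\mathcal R\phi$. Then (3.7) becomes
$$\phi=(\mathcal R\phi)_+^p+\sum c_i\cdot Z_i,\qquad \int Z_i\,\mathcal R\phi=0 .$$
This system is $C^1$ in $\phi\in X$, in the $c_i$ and in $q$. Its linearization is a small perturbation of the one inverted in Proposition 4.1. By the implicit function theorem and uniqueness, $q\mapsto u_q\in H^{2s}$ is $C^1$.

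Since $J'(u)=\sum c_j\cdot Z_j$, differentiating the constraints $\int uZ_j=0$ gives (5.1). The right side of (5.1) equals $-(\int Z\otimes\nabla w+O(\kappa))c_i$. So $\nabla F=0$ forces all $c_i$ to vanish. Then $u=\mathcal R(u_+^p)\neq0$ is positive by the maximum principle. Finally $J(u)=(\frac12-\frac1{p+1})\int u^{p+1}$, which is $k(A+O(\kappa))$ by Lemma 2.1(b). ∎

Fix a pattern, and let $\mathcal F$ be $F$ expressed in the parameters of $\mathcal B$. Varying $v$ at fixed $z$ moves each satellite together with its spike.

**Proposition 5.2.** *The numbers $\tau,\delta>0$ can be chosen so that the following holds uniformly on $\mathcal B$ and in the pattern. For each ring and each variation $\tilde v$,*
$$\frac1{R_nT}\,\partial_v\mathcal F[\tilde v]=Q_+(v_+,\tilde v_+)-Q_-(v_-,\tilde v_-)+o(\varepsilon)\|\tilde v\|_{1,1}.\tag{5.2}$$
*For each satellite,*
$$\nabla_{z_j}\mathcal F=\psi(|z_j|)\frac{z_j}{|z_j|}-g\,\mathbf n_j+O(\varepsilon g).\tag{5.3}$$

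*Proof.* We use Proposition 6.1. It expresses $\nabla_{q_i}F$ as an external force plus pair forces $P_{ij}=-P_{ji}$. We call $\psi(|q_i-q_j|)\frac{q_i-q_j}{|q_i-q_j|}$ the main term of $P_{ij}$.

*Step 1: sizes of the pair forces.* Let $s=1$, and fix $\tau$ with $8\tau(m+1)\le\min\{1,\delta_0,c_*m\}$. Both $T$ and $e^{-d}$ are $R^{-m+o(1)}$. Both $g$ and $e^{-d_1}$ are $R^{-m-1+o(1)}$. From (6.2) and (3.5) we get:

- For consecutive spikes of the ring, $P_{ij}$ equals its main term up to $O(TR^{-\delta_0/2})$.
- For a pair $x_j,y_j$, the same holds up to $O(gR^{-\delta_0/2})$.
- Every other pair, at index distance $l\ge1$, has force $O(TR^{-c_*ml/4})$. If the pair contains a satellite, the force is $O(gR^{-c_*ml/4})$.

Let $s<1$. For two spikes of one ring at index distance $l$, the pair force equals its main term up to $O(\kappa Tl^{-\alpha})$. By (3.6), the total force on a spike from the other rings is at most
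$$CkD^{-1}(Rn_0^{-\gamma})^{-\alpha}\le Cg\,n_0^{2+\gamma(1+\alpha)-\alpha}\le Cg\,n_0^{-s}.$$

Fix $\delta>0$ so small that $h$, $\kappa$ and the quantities relevant to the case, namely $R^{-\delta_0/2}$, $R^{-c_*m/4}$, $d_1/R$ or $n_0^{-s}$, are all $O(R^{-\delta})$. This choice does not depend on $\gamma$. Formula (5.3) follows at once.

*Step 2: the derivative in $v$.* By antisymmetry, a pair in one ring with indices $j+l$ and $j$ contributes to $\partial_v\mathcal F[\tilde v]$ only through
$$\tilde v_{j+l}-\tilde v_j=lh\,(M_l\tilde v')_j .$$
In particular the pairs $x_j,y_j$ contribute nothing. After division by $R_nT$, the errors of Step 1 add up to $O(R^{-\delta})\|\tilde v\|_{1,1}$. For $s<1$ this uses $\sum l^{1-\alpha}<\infty$.

Put
$$\Sigma(y)=\frac{\psi(d|y|)}{\psi(d)}\frac y{|y|},\qquad \Gamma(y)=|y|^{-m-2}y .$$
We have $x_{j+l}-x_j=ld\,U(M_l(\mathbf n+v)')_j$ and $g/T=h/\bar\mu$. Therefore, with $\mu=1$ if $s<1$,
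$$\frac{\partial_v\mathcal F[\tilde v]}{R_nT}=\sum_lp_l\big\langle\Sigma(M_l(\mathbf n+v)'),M_l\tilde v'\big\rangle-\Big\langle\frac\mu{\bar\mu}\,\Gamma(\mathbf n+v),\tilde v\Big\rangle+O(R^{-\delta})\|\tilde v\|_{1,1}.\tag{5.4}$$
The sequence $\Gamma(\mathbf n+v)$ is bounded in $\|\cdot\|_{1,\infty}$. By (3.4) and summation by parts, replacing $\mu/\bar\mu$ by $1$ costs $O(h)\|\tilde v\|_{1,1}$. So the pattern drops out of (5.4).

*Step 3: linearization.* Since $\mathbf n'=\mathbf t+O(h)$ and $\mathbf t'=-\mathbf n+O(h)$,
$$M_l(\mathbf n+v)'=(1+M_l\eta)\,\mathbf t+M_l(\nu'-\xi)\,\mathbf n+M_l\zeta'+O(lh),$$
$$M_l\tilde v'=M_l\tilde\eta\;\mathbf t+M_l(\tilde\nu'-\tilde\xi)\,\mathbf n+M_l\tilde\zeta'+O\big(lh\,M_l(|\tilde v|+|\tilde v'|)\big).$$
On the arguments that occur, $\Sigma$ is bounded and has Lipschitz constant $O(\Lambda)$. For $y^\perp\perp\mathbf t$ and $|y_1|+|y^\perp|\le C\varepsilon$,
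$$\Sigma\big((1+y_1)\mathbf t+y^\perp\big)=(1-\Lambda y_1)\mathbf t+y^\perp+O(\Lambda^2\varepsilon^2).$$
Also
$$\Gamma(\mathbf n+v)=(1-(m+1)\nu)\mathbf n+\xi\mathbf t+\zeta+O(\varepsilon^2).$$

Note that $\Lambda^2(\varepsilon^2+h)+R^{-\delta}=o(\varepsilon)$. The terms of order zero in (5.4) give $\langle1,\tilde\eta-\tilde\nu\rangle=\langle 1,\tilde\xi'\rangle=0$. So, up to $o(\varepsilon)\|\tilde v\|_{1,1}$, the right side of (5.4) equals
$$\langle K(\nu'-\xi),\tilde\nu'-\tilde\xi\rangle-\Lambda\langle K\eta,\tilde\eta\rangle+(m+1)\langle\nu,\tilde\nu\rangle-\langle\xi,\tilde\xi\rangle+\langle K\zeta',\tilde\zeta'\rangle-\langle\zeta,\tilde\zeta\rangle .$$
By (4.2), we may drop $K$ wherever it can be made to act on $\xi,\tilde\xi,\nu$ or $\tilde\nu$. We also use the identity $\langle f',\tilde f\rangle+\langle f,\tilde f'\rangle=-h\langle f',\tilde f'\rangle$. With the same error, the first four terms become
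$$\langle K\nu',\tilde\nu'\rangle+(m-1)\langle\nu,\tilde\nu\rangle+\langle\eta,\tilde\nu\rangle+\langle\nu,\tilde\eta\rangle-\Lambda\langle K\eta,\tilde\eta\rangle .$$
Now substitute $\nu=\nu^0+\bar\vartheta$ and $\eta=\vartheta+\nu^0/\Lambda$. The terms coupling $\nu^0$ and $\vartheta$ cancel, again by (4.2), and we obtain (5.2). ∎

*Proof of Theorem 1.2.* **Existence.** Fix a pattern, and define a continuous field $Y$ on $\mathcal B$ as follows. For each ring, its components $Y_{v_\pm}$ are determined by
$$Q_\pm(Y_{v_\pm},\cdot)=-\frac1{R_nT}\,\partial_{v_\pm}\mathcal F .$$
For each satellite, put $Y_{z_j}=-\nabla_{z_j}\mathcal F$. Since $Q_\pm$ are positive definite, condition (i) of Lemma 2.2 holds.

By (5.2), (3.2) and Lemma 4.2,
$$\|Y_{v_+}+v_+\|_{1,\infty}=o(\varepsilon),\qquad \|Y_{v_-}-v_-\|_\infty=o(\varepsilon).$$
By (5.3) and (2.1),
$$Y_{z_j^-}=g\big(1-e^{-z_j^-}+o(1)\big),\qquad Y_{z_j^+}=-\frac{\psi(|z_j|)}{|z_j|}\,z_j^++O(\varepsilon g),\qquad \frac{\psi(|z_j|)}{|z_j|}\ge\frac{cg}{\log R}.$$
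So $Y$ points strictly inward in $v_+$ and $z_j^+$, and strictly outward in $v_-$ and $z_j^-$. This is condition (ii). Hence $\mathcal F$ has a critical point in $\mathcal B$.

The map from the parameters to $q$ is a submersion. Indeed, the variations of $v$ fill the orthogonal complement of $\{(\Omega\mathbf n_j)_j:\Omega^T=-\Omega\}$. The variations of $U$ give the sequences $\Omega(\mathbf n+v)=\Omega\mathbf n+O(\varepsilon|\Omega|)$, which supply the remaining directions. The variables $z_j$ move the satellites freely. So we have a critical point of $F$, and Proposition 5.1 gives a solution $u_S$ of (1.1) with the stated form and energy.

**Counting.** Since $\|u_S-W\|_\infty\to0$ and $w$ is strictly decreasing, an isometry that carries $u_S$ to $u_{S'}$ matches their centers bijectively, up to errors of at most $1$.

Let $s=1$. By (3.5), the pairs of centers at distance less than $d+5$ are exactly the consecutive spikes of the ring. The center nearest to $y_j$ is $x_j$, by a margin that tends to infinity. So the isometry induces a dihedral permutation of $\mathbb Z/n\mathbb Z$ that carries $S$ to $S'$. Each congruence class therefore contains $u_S$ for at most $2n\le2k$ of the $2^{n'}$ patterns. This proves (i).

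Let $s<1$. Join two centers if their distance is less than $3D$. By (3.6), the connected components are the rings, and their cardinalities are the elements of $S$. So different patterns give non-congruent solutions. This proves (ii). ∎

*Proof of Theorem 1.1.* For $s=1$, apply Theorem 1.2(i) with $k=\lfloor E/(2A)\rfloor$. For $s<1$, apply Theorem 1.2(ii) with $n_0=\lfloor\sqrt E\rfloor$. ∎

## 6. Appendix: Expansion of the forces

**Proposition 6.1.** *For large $R$ and admissible $q$,*
$$\nabla_{q_i}F=-b\,\frac{q_i}{|q_i|^{m+2}}+O(\kappa R^{-m-1})+\sum_{j\ne i}P_{ij},\qquad P_{ij}=-P_{ji}.\tag{6.1}$$
*With $q_{ij}=q_i-q_j$, the pair forces satisfy*
$$\Big|P_{ij}-\psi(|q_{ij}|)\frac{q_{ij}}{|q_{ij}|}\Big|\le C\kappa\,\Xi(|q_{ij}|),\qquad \Xi(t)=\begin{cases}e^{-(1-2\tau)t},&s=1,\\ D^{-1}t^{-\alpha},&s<1.\end{cases}\tag{6.2}$$

*Proof. Step 1: pointwise bounds.* Write $u=G*H$, where
$$H=u_+^p+\sum_lc_l\cdot Z_l-(V-1)u .$$
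Proposition 5.1 and Lemma 2.1 give $|u|\le C\rho$ and
$$\Big|H-\sum_lw_l^p\mathbf 1_{B_l}\Big|\le C\kappa\rho .\tag{6.3}$$

We claim that $|\nabla u|\le C\rho$. For $s=1$ this follows from $|\nabla G|*\rho\le C\rho$. For $s<1$, let $|y|\le1$ and write $\Delta_yf=f(\cdot+y)-f$. Since $V$ is Lipschitz, $|\Delta_yH|\le C|\Delta_yu|+C|y|\rho$. Split $G=G_1+G_2$, where $G_1$ is supported in the unit ball and has small $L^1$ norm, and $|\nabla G_2|\le C\omega$. Then $\Delta_yu=G_1*\Delta_yH+\Delta_yG_2*H$ gives
$$\|\Delta_yu\|_*\le\tfrac12\|\Delta_yu\|_*+C|y|,$$
which proves the claim.

*Step 2: an exact decomposition.* For $i\ge1$, let $\beta_i$ be a cutoff that equals $1$ on $B_{D/8}(q_i)$, vanishes outside $B_{D/4}(q_i)$, and has $|\nabla\beta_i|\le C/D$. Put $\beta_0=0$ and
$$\theta_i=\beta_i+\Big(1-\sum_l\beta_l\Big)\frac{\omega_i}\rho,\qquad 0\le i\le k.$$
Then $\sum\theta_i=1$, and $\theta_i=\delta_{il}$ on $B_{D/8}(q_l)$. By Lemma 2.1(a),
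$$0\le\theta_i\le C\frac{\omega_i}\rho,\qquad |\nabla\theta_i|\le C\Theta\,\frac{\omega_i}\rho,\tag{6.4}$$
where $\Theta=1$ if $s=1$ and $\Theta=D^{-1}$ if $s<1$.

By (5.1),
$$\nabla_{q_i}F=-\int\theta_i\big[H-u_+^p+(V-1)u\big]\nabla u .$$
Put $\Phi=\frac1{p+1}u_+^{p+1}-\frac12(\widetilde V-1)u^2$. Integrating by parts and using $\sum\theta_j=1$, we obtain the exact identity
$$\nabla_{q_i}F=f_i+\sum_{j=0}^k(A_{ij}+B_{ij}),$$
where
$$f_i=\frac12\int\theta_iu^2\nabla\widetilde V-\int\theta_i(V-\widetilde V)u\nabla u,$$
$$A_{ij}=-\int\theta_iH\,\nabla G*(\theta_jH),\qquad B_{ij}=\int\Phi\,(\theta_i\nabla\theta_j-\theta_j\nabla\theta_i).$$
Both $A_{ij}$ and $B_{ij}$ are antisymmetric in $i,j$. Set $P_{ij}=A_{ij}+B_{ij}$.

*Step 3: the external force.* On $B_i$ we have
$$\nabla\widetilde V=-am\frac{q_i}{|q_i|^{m+2}}+O(\kappa R^{-m-1}),\qquad V-\widetilde V=O(\kappa R^{-m-1}),$$
and $\int_{B_i}u^2=\int w^2+O(\kappa)$.

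Outside $B_i$, the integrands of $f_i$ are at most $C\omega_i\rho(1+|x|)^{-m-1}$. By Lemma 2.1(b), the part with $|x|\ge R/4$ contributes $O(\kappa R^{-m-1})$. The ball $B_{R/4}(0)$ contributes an exponentially small amount if $s=1$. If $s<1$, it contributes at most $CR^{-\alpha}D^{-\alpha}R^{N-1}\le CR^{-m-1-2s}$. Hence
$$f_i=-b\frac{q_i}{|q_i|^{m+2}}+O(\kappa R^{-m-1}).$$

*Step 4: the pair forces.* Let $i\ne j$ with $i,j\ge1$. Outside $\bigcup B_l$ we have $|\Phi|\le C\kappa\rho^2$. So (6.4) gives
$$|B_{ij}|\le C\kappa\Theta\int\omega_i\omega_j\le C\kappa\,\Xi(|q_{ij}|).$$
By (6.3) and (6.4),
$$\theta_iH=w_i^p\mathbf 1_{B_i}+O(\kappa\omega_i),\qquad \theta_0H=O(\kappa\omega_0).\tag{6.5}$$

Let $s=1$. The errors in (6.5) contribute to $A_{ij}$ at most
$$C\kappa\,(\omega*|\nabla G|*\omega)(q_{ij})\le C\kappa\,\Xi(|q_{ij}|).$$
For the main term, recall that the spherical means of a solution of $\Delta v=v$ about a point equal its value there times the spherical means of $e^{x_1}$. Applying this on $B_i$ and on $B_j$ gives
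$$-\iint_{B_i\times B_j}w_i^p(x)\,\nabla G(x-y)\,w_j^p(y)=-\Big(\int_{|x|<r}w^pe^{x_1}\Big)^2\nabla G(q_{ij})=-(\lambda^2+O(\kappa))\nabla G(q_{ij}).$$
This proves (6.2) for $s=1$.

Let $s<1$. Write $A_{ij}$ as a double integral. It is a principal value on the diagonal, which is legitimate because $H$ is Lipschitz and $|x||\nabla G|\in L^1$. We split it into two regions.

On $|x-y|>D/32$ we have $|\nabla G(x-y)|\le CD^{-1}\omega(x-y)$. There the errors in (6.5) contribute at most
$$C\kappa D^{-1}(\omega*\omega*\omega)(q_{ij})\le C\kappa\,\Xi(|q_{ij}|).$$
By (2.2), the integral over $B_i\times B_j$ equals $\psi(|q_{ij}|)\big(q_{ij}/|q_{ij}|+O(\kappa)\big)$.

Since $\nabla G$ is odd, the region $|x-y|\le D/32$ contributes
$$-\frac12\iint_{|x-y|\le D/32}\big[\theta_i(x)\theta_j(y)-\theta_i(y)\theta_j(x)\big]H(x)H(y)\nabla G(x-y).$$
The bracket vanishes unless $x$ and $y$ are both at distance at least $D/16$ from all centers. For such points $|H|\le C\kappa\rho$, and each $\omega_l$ varies by a bounded factor between $x$ and $y$. By (6.4), the bracket is then at most $CD^{-1}|x-y|\,(\omega_i\omega_j/\rho^2)(x)$. So this region contributes at most
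$$C\kappa D^{-1}\int\omega_i\omega_j\int|z||\nabla G(z)|\,dz\le C\kappa\,\Xi(|q_{ij}|).$$
This proves (6.2) for $s<1$.

Finally, the same estimates apply to $j=0$, where there is no main term. If $s=1$, they give $|P_{i0}|\le C\|\omega_0\|_{L^1}\le CR^{-m-3}$. If $s<1$, we use $\omega_0\le\omega$ and $m<\alpha$ to get $|P_{i0}|\le C\kappa D^{-1}R^{-\alpha}\le C\kappa R^{-m-1}$. So $P_{i0}$ is absorbed in the error term of (6.1). ∎
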